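\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Na}{Na}
\DeclareMathOperator{\Kr}{Kr}
\newcommand{\stf}{{\star_{\!f}}}
\newcommand{\stt}{{\tilde{\star}}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\title[Characterizing semistar Dedekind domains]{A short proof of two characterizations of semistar Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A15, 13F05, 13G05}
\keywords{Dedekind domain, semistar operation, Nagata ring, prime factorization, Krull domain.}

\begin{abstract}
Given a semistar operation $\star$ on a domain $D$, one calls $D$ a $\star$--Dedekind domain when it is both $\star$--Noetherian and a Pr\"ufer $\star$--multiplication domain. El Baghdadi, Fontana and Picozza proved that this happens exactly when the nonzero ideals of $D$ are semistar products of primes, and exactly when the Nagata ring $\Na(D,\star)$ is a Dedekind domain or, equivalently, a PID. We prove these results together, directly from the definitions. The uniqueness of the factorization and the equality $\Na(D,\star)=\Kr(D,\star)$ are included, and no comaximality is required of the prime factors. The argument uses neither valuation theory nor the theory of Krull domains, and it does not assume the classical case.
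\end{abstract}

\maketitle

\section{Introduction and background results}

Dedekind domains can be recognized in two classical ways. A domain $D$ is Dedekind if and only if its nonzero ideals are products of primes (Matusita \cite{Mat}; see also \cite{Coh} and \cite[Chapter V, \S 6]{ZS}), and if and only if its Nagata ring $D(X)$ is a PID \cite[Proposition 38.7]{Gil}. Both statements have analogues for Krull domains, in terms of the $t$--operation. We refer to Kang \cite{Ka1,Ka2}, to Halter-Koch \cite[Chapter 23]{HK} for Dedekind conditions on ideal systems, and to Chang and Oh \cite{CO} for the history and for an extension to rings with zero divisors.

El Baghdadi, Fontana and Picozza \cite{EFP} introduced the $\star$--Dedekind domains, for an arbitrary semistar operation $\star$ in the sense of Okabe and Matsuda \cite{OM}. The two principal results of their paper extend the characterizations above to this setting: by the Nagata ring in \cite[Theorem 4.18]{EFP}, and by factorization in \cite[Theorem 4.25]{EFP}.

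Their proofs rest on a considerable amount of theory. To show that $\Na(D,\star)$ is a PID, they identify it with the Kronecker function ring by \cite[Theorem 3.1]{FJS}, and use that the latter is a B\'ezout domain \cite{FL01}. The converse goes through semistar almost Dedekind domains. The factorization comes from a finite character property, which is obtained from a Krull overring by means of semistar linkedness and flatness. Finally, to recover the $\star$--Dedekind property from the factorization, they apply Matusita's theorem to localizations of $D$, and then a Cohen-type theorem for quasi--invertible ideals.

Here we prove both results as a single statement, Theorem \ref{thm:main}, with none of these tools. Two observations replace them. First, in a $\star$--Dedekind domain, a polynomial of maximal content in an ideal of $D[X]$ generates the extension of that ideal to $\Na(D,\star)$. Thus $\Na(D,\star)$ is a PID, and the factorization can be read off there. Second, if a prime $P$ is invertible in $\Na(D,\star)$ and $a\notin P$, the ideals $P^2+aD$ and $P+a^2D$ cannot both become powers of one prime after localizing over $P+aD$. This gives the converse. Apart from localization and the first properties of invertible ideals, the only result that we assume is unique factorization in a PID.

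The rest of this section fixes the terminology. Section 2 contains what we need about $\Na(D,\star)$. This material is known in substance, but we prove all of it. The theorem is proved in Section 3.

\bigskip
\centerline{$\ast\quad\ast\quad\ast\quad\ast\quad\ast$}
\bigskip

Throughout, $D$ is an integral domain with quotient field $K$, and $\star$ is a \emph{semistar operation} on $D$. This means that $E\mapsto E^\star$ maps the set of nonzero $D$--submodules of $K$ to itself, preserves inclusions, and satisfies $E\subseteq E^\star=(E^\star)^\star$ and $(xE)^\star=xE^\star$ for $0\neq x\in K$. The axioms imply $(EF)^\star=(E^\star F)^\star$. Let $E^\stf$ be the union of the modules $F^\star$, where $F$ runs over the nonzero finitely generated submodules of $E$. Then $\stf$ is a semistar operation, and it agrees with $\star$ on finitely generated modules.

A \emph{quasi--$\star$--ideal} is a nonzero ideal $I$ of $D$ with $I^\star\cap D=I$. For example, $J^\star\cap D$ is one for every nonzero ideal $J$. A prime quasi--$\star$--ideal is called a \emph{quasi--$\star$--prime}. We write $\MM$ for the set of maximal elements among the proper quasi--$\stf$--ideals, and put
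\[
E^\stt:=\bigcap\{ED_M\mid M\in\MM\}.
\]
If $\MM$ is empty, this intersection is $K$. Nonzero ideals $I,J$ are \emph{$\stf$--comaximal} if $(I+J)^\stf=D^\star$. The next lemma is standard (cf. \cite[Lemma 2.3]{FL03}).

\begin{lemma}\label{lem:max}
A nonzero ideal $I$ of $D$ satisfies $I^\stf=D^\star$ if and only if it lies in no member of $\MM$. The members of $\MM$ are prime.
\end{lemma}

\begin{proof}
The equality $I^\stf=D^\star$ means that $1\in I^\stf$, and this fails if $I\subseteq M\in\MM$. Conversely, if it fails, then $I^\stf\cap D$ is a proper quasi--$\stf$--ideal. The union of a chain of such ideals is again one, so Zorn's Lemma places $I$ in a member of $\MM$. If $M\in\MM$ and $a,b\in D\smallsetminus M$, then $M+aD$ and $M+bD$ have $\stf$--closure $D^\star$. So does their product, which lies in $M+abD$. Hence $ab\notin M$.
\end{proof}

The domain $D$ is \emph{$\star$--Noetherian} if its quasi--$\star$--ideals satisfy the ascending chain condition. It is a \emph{Pr\"ufer $\star$--multiplication domain} (P$\star$MD) if $(FF^{-1})^\stf=D^\star$ for each nonzero finitely generated ideal $F$, where $F^{-1}:=(D:_KF)$. Since $FF^{-1}\not\subseteq M$ exactly when $FD_M$ is principal, it is equivalent to ask that $D_M$ be a valuation domain for all $M\in\MM$; we will not use this form. A $\star$--Noetherian P$\star$MD is a \emph{$\star$--Dedekind domain}. By a \emph{Dedekind domain} we mean a domain whose nonzero ideals are invertible, that is, a Noetherian Pr\"ufer domain. Fields are allowed.

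\section{Semistar Nagata rings}

For $f\in D[X]$, let $\cc(f)$ be the ideal generated by the coefficients of $f$. For an ideal $A$ of $D[X]$, put $\cc(A):=\sum_{f\in A}\cc(f)$. We will use Kronecker's device for adding contents:
\begin{equation}\label{eq:sum}
\cc(f+X^kg)=\cc(f)+\cc(g)\qquad\text{whenever } k>\deg f.
\end{equation}
Set $N:=\{h\in D[X]\mid h\neq0,\ \cc(h)^\star=D^\star\}$. By Lemma \ref{lem:max}, $N$ consists of the nonzero polynomials outside all the primes $M[X]$, $M\in\MM$, so it is multiplicatively closed. The \emph{Nagata ring} is
\[
R:=\Na(D,\star):=D[X]_N,
\]
and the letter $R$ keeps this meaning from now on. The \emph{Kronecker function ring} $\Kr(D,\star)$ consists of $0$ and the quotients $g/f$ of nonzero polynomials of $D[X]$ such that $(\cc(g)\cc(h))^\star\subseteq(\cc(f)\cc(h))^\star$ for some nonzero $h\in D[X]$.

The following facts are due to Kang \cite{Ka1} for star operations, and to Fontana and Loper \cite[Section 3]{FL03} in general.

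\begin{lemma}\label{lem:nagata}
Let $E,F$ be nonzero $D$--submodules of $K$.
\begin{enumerate}
\item[(a)] For a nonzero ideal $A$ of $D[X]$, we have $AR=R$ if and only if $\cc(A)^\stf=D^\star$.
\item[(b)] $ER\cap K=E^\stt$. Consequently, $E^\stt=F^\stt$ if and only if $ER=FR$.
\item[(c)] If $I$ is a quasi--$\star$--ideal, then $IR\cap D=I$.
\item[(d)] If $P$ is a prime of $D$ and $PR\neq R$, then $PR$ is prime and $PR\cap D=P$.
\item[(e)] Each nonzero maximal ideal of $R$ has the form $MR$ with $M\in\MM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The equality $AR=R$ says that $A$ meets $N$, which clearly gives $\cc(A)^\stf=D^\star$. Conversely, if $1\in\cc(A)^\stf$, then $1\in(\cc(f_1)+\dots+\cc(f_n))^\star$ for some $f_i\in A$. By \eqref{eq:sum}, this sum is the content of a single polynomial of $A$, and that polynomial lies in $N$.

(b) For $x\in K$, consider the nonzero ideal $J:=\{d\in D\mid dx\in E\}$. We have $x\in ER$ if and only if $xh\in E[X]$ for some $h\in N$, that is, if and only if $J[X]$ meets $N$. By (a) and Lemma \ref{lem:max}, this means that $J\not\subseteq M$, or $x\in ED_M$, for all $M\in\MM$. The second assertion follows because $E\subseteq E^\stt\subseteq ER$.

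(c) If $0\neq x\in D$ and $xh\in I[X]$ with $h\in N$, then $x\in(x\cc(h))^\star\cap D\subseteq I^\star\cap D=I$.

(d) The prime ideal $P[X]$ is disjoint from $N$.

(e) Write the maximal ideal as $AR$, with $A$ an ideal of $D[X]$. By (a) and Lemma \ref{lem:max}, $\cc(A)\subseteq M$ for some $M\in\MM$, and $AR\subseteq MR\neq R$.
\end{proof}

The P$\star$MD hypothesis enters through the next lemma. It is a version of the familiar fact that a polynomial with invertible content generates the same ideal as its content in the Nagata ring (cf. \cite{And}, \cite{Ka1} and \cite[Theorem 3.1]{FJS}).

\begin{lemma}\label{lem:divide}
Assume that $D$ is a P$\star$MD. If $f,g\in D[X]$ are nonzero and $\cc(g)\subseteq\cc(f)^\star$, then $g\in fR$.
\end{lemma}

\begin{proof}
Put $F:=\cc(f)+\cc(g)$. Then $F^\stf=\cc(f)^\stf$, so
\[
(\cc(f)F^{-1})^\stf=(FF^{-1})^\stf=D^\star.
\]
Both $fF^{-1}$ and $gF^{-1}$ are contained in $D[X]$, and the first generates an ideal of content $\cc(f)F^{-1}$. Hence $fF^{-1}R=R$ by Lemma \ref{lem:nagata}(a), and $gR=f(gF^{-1})R\subseteq fR$.
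\end{proof}

\section{Semistar Dedekind domains}

We begin with the observation that takes the place of Matusita's theorem.

\begin{lemma}\label{lem:incomp}
Let $S$ be a local domain, $pS$ a nonzero prime ideal, and $a$ a nonunit outside $pS$. Then neither of the ideals $(p^2,a)S$ and $(p,a^2)S$ contains the other.
\end{lemma}

\begin{proof}
If $a=rp+sa^2$, then $a(1-sa)\in pS$ and $1-sa$ is a unit, so $a\in pS$, which is false. If $p=rp^2+sa$, then in the same way $p=ta$ for some $t\in S$. As $pS$ is prime, $t\in pS$, and cancelling $p$ makes $a$ a unit, which is also false.
\end{proof}

The equivalence of (1)--(4) below and the final assertions are \cite[Theorems 4.18 and 4.25]{EFP}. Empty products of ideals are equal to $D$.

\begin{thm}\label{thm:main}
For any semistar operation $\star$ on an integral domain $D$, the conditions below are equivalent.
\begin{enumerate}
\item[(1)] $D$ is a $\star$--Dedekind domain.
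\item[(2)] $\Na(D,\star)$ is a PID.
\item[(3)] $\Na(D,\star)$ is a Dedekind domain.
\item[(4)] Every nonzero ideal $I$ of $D$ satisfies $I^\stt=(P_1^{e_1}\cdots P_n^{e_n})^\stt$ for some pairwise $\stf$--comaximal quasi--$\stf$--primes $P_i$ and integers $e_i\geq0$.
\item[(5)] Every nonzero ideal $I$ of $D$ satisfies $I^\stt=(P_1\cdots P_n)^\stt$ for some nonzero primes $P_i$ of $D$, not necessarily distinct.
\item[(6)] $I\Na(D,\star)$ is invertible for every nonzero ideal $I$ of $D$.
\end{enumerate}
When they hold, $\Na(D,\star)=\Kr(D,\star)$. Moreover, once the factors with $e_i=0$ or $P_i^\stt=D^\stt$ are deleted, the factorizations in {\rm(4)} and {\rm(5)} are unique up to order.
\end{thm}

\begin{proof}
The implications (2) $\Rightarrow$ (3) $\Rightarrow$ (6) and (4) $\Rightarrow$ (5) are trivial. We prove (1) $\Rightarrow$ (2) $\Rightarrow$ (4) and (5) $\Rightarrow$ (6) $\Rightarrow$ (1).

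\smallskip
(1) $\Rightarrow$ (2). A nonzero ideal of $R$ has the form $AR$, with $A$ an ideal of $D[X]$. Choose $0\neq f\in A$ so that the quasi--$\star$--ideal $\cc(f)^\star\cap D$ is maximal among those arising in this way. Let $0\neq g\in A$. By \eqref{eq:sum}, $\cc(f)+\cc(g)$ is the content of a polynomial of $A$, so maximality forces $\cc(g)\subseteq\cc(f)^\star$. By Lemma \ref{lem:divide}, $g\in fR$. Hence $AR=fR$.

\smallskip
(2) $\Rightarrow$ (4). In the PID $R$, the ideal $IR$ is a product of nonzero maximal ideals. By Lemma \ref{lem:nagata}(e), $IR=M_1^{e_1}\cdots M_n^{e_n}R$ with distinct $M_i\in\MM$. These are pairwise $\stf$--comaximal quasi--$\stf$--primes by Lemma \ref{lem:max}, and Lemma \ref{lem:nagata}(b) gives $I^\stt=(M_1^{e_1}\cdots M_n^{e_n})^\stt$.

\smallskip
(5) $\Rightarrow$ (6). Let $\mathcal P$ be the set of nonzero primes $P$ of $D$ with $PR\neq R$. By Lemma \ref{lem:nagata}(b), for every nonzero ideal $I$ of $D$ we can write
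\begin{equation}\label{eq:fact}
IR=P_1\cdots P_nR\qquad\text{with } P_i\in\mathcal P.
\end{equation}
By Lemma \ref{lem:nagata}(d), each $P_i=P_iR\cap D$ contains $I$. It suffices to show that $QR$ is invertible for all $Q\in\mathcal P$. Apply \eqref{eq:fact} to $xD$, where $0\neq x\in Q$. The prime $QR$ contains one of the factors $PR$ of $xR$. Then $P\subseteq Q$, and $PR$ is invertible, being a factor of a principal ideal. We claim that $P=Q$.

Suppose that $a\in Q\smallsetminus P$. Choose a prime $Q'\subseteq Q$ minimal over $P+aD$. Then $Q'\in\mathcal P$, and we can form the local ring $S:=R_{Q'R}$. The prime ideal $PS$ is invertible, hence equal to $pS$ for some $p\neq0$. The element $a$ is a nonunit of $S$, and $a\notin pS$ because $PS\cap D=P$.

Now apply \eqref{eq:fact} with $I$ equal to $P^2+aD$ or to $P+a^2D$. Each $P_i$ contains $I$, hence contains $P+aD$. So either $P_i=Q'$, or $P_i\not\subseteq Q'$ and $P_iS=S$. Thus $(p^2,a)S$ and $(p,a^2)S$ are both powers of $Q'S$, and one contains the other. This contradicts Lemma \ref{lem:incomp}.

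\smallskip
(6) $\Rightarrow$ (1). Let $I$ be the union of an ascending chain $I_1\subseteq I_2\subseteq\cdots$ of quasi--$\star$--ideals. The invertible ideal $IR$ is finitely generated, so $IR=I_nR$ for some $n$. By Lemma \ref{lem:nagata}(c), $I\subseteq I_nR\cap D=I_n$. Hence $D$ is $\star$--Noetherian.

Let $F$ be a nonzero finitely generated ideal of $D$, and let $u\in K(X)$ satisfy $uF\subseteq R$. Taking a common denominator, we find $h\in N$ with $uhF\subseteq D[X]$. Then $uh\in F^{-1}[X]$, so $u\in F^{-1}R$. Therefore $R=FR\,(R:FR)\subseteq FF^{-1}R$, and Lemma \ref{lem:nagata}(a) gives $(FF^{-1})^\stf=D^\star$. Hence $D$ is a P$\star$MD.

\smallskip
Assume now that the six conditions hold. Taking $h=1$ in the definition of $\Kr(D,\star)$ shows that $R\subseteq\Kr(D,\star)$. Conversely, let $(\cc(g)\cc(h))^\star\subseteq(\cc(f)\cc(h))^\star$ with $f,g,h\neq0$. Multiplying by $\cc(h)^{-1}$ and applying $\stf$, we get $\cc(g)\subseteq\cc(f)^\star$. So $g/f\in R$ by Lemma \ref{lem:divide}.

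Finally, by Lemma \ref{lem:nagata}(b) and (d), a factorization of $I^\stt$ with the trivial factors deleted extends to a factorization of $IR$ into the nonzero primes $P_iR$ of the PID $R$. The latter is unique, and it determines the $P_i=P_iR\cap D$ with their multiplicities.
\end{proof}

\begin{rem}
The outline of (5) $\Rightarrow$ (6) is classical: one factors a principal ideal and then shows that an invertible prime factor is maximal. In the standard proof of Matusita's theorem \cite[Chapter V, \S 6]{ZS}, the second step goes as follows. One proves that factorizations into invertible primes are unique, applies this in $D/P$ to obtain $(P+aD)^2=P+a^2D$, and deduces that $P=P(P+aD)$. We have kept the test ideal $P+a^2D$ from that argument. Pairing it with $P^2+aD$ removes the need for the uniqueness lemma and for the quotient ring. The descent of invertibility in (6) $\Rightarrow$ (1) is also well known; see \cite{Ka1} and \cite[Section 2]{FJS}.
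\end{rem}

For the identity operation we have $E^\stt=E$ and $R=D(X)$, so Theorem \ref{thm:main} reproves the two classical results recalled in Section 1. For the operation $E^v:=(D:_K(D:_KE))$, the associated operation $\tilde v$ is denoted by $w$, and the $v$--Dedekind domains are the Krull domains \cite[Theorem 3.2]{Ka2}. The theorem then specializes to known descriptions of these domains.

\begin{cor}
For an integral domain $D$, the conditions below are equivalent.
\begin{enumerate}
\item[(1)] $D$ is a Krull domain.
\item[(2)] $\Na(D,v)$ is a PID.
\item[(3)] $\Na(D,v)$ is a Dedekind domain.
\item[(4)] Every nonzero ideal $I$ of $D$ satisfies $I^w=(P_1\cdots P_n)^w$ for some nonzero primes $P_i$ of $D$. \hfill$\Box$
\end{enumerate}
\end{cor}

\end{document}
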